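\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Two-point concentration of the metric dimension of random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bollob\'as, Mitsche and Pra\l{}at estimated the metric dimension of $G(n,p)$ to within a factor of $2+o(1)$. We show that it is concentrated on two explicit consecutive integers, and we find the probability of each up to $o(1)$. This holds when the average degree lies between $\log^K n$ and $n-\sqrt n\log^K n$, for an absolute constant $K$, and avoids certain windows of polylogarithmic relative width near the points at which the diameter changes. We also show that the formula is false in part of these windows.
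\end{abstract}

\maketitle

\section{Introduction}

Let $G=(V,E)$ be a finite connected graph. A vertex $z$ \emph{distinguishes} two vertices $x$ and $y$ if $\dist(z,x)\ne\dist(z,y)$. A set $R\subseteq V$ is \emph{resolving} if every pair of distinct vertices is distinguished by a member of $R$, and the \emph{metric dimension} $\beta(G)$ is the minimum size of a resolving set. Every superset of a resolving set is resolving. The parameter goes back to Slater~\cite{Sla} and to Harary and Melter~\cite{HM}; for its algorithmic aspects see Khuller, Raghavachari and Rosenfeld~\cite{KRR}.

We are concerned with the binomial random graph $G(n,p)$, where $p=p(n)$, and we write $d=pn$. Logarithms are natural. An event holds \emph{asymptotically almost surely} (a.a.s.) if its probability tends to $1$ as $n\to\infty$.

\bigskip

Bollob\'as, Mitsche and Pra\l{}at~\cite{BMP} treated the range $\log^5n\ll d\le n(1-3\log\log n/\log n)$. Let $i$ be the largest integer with $d^i=o(n)$ and let $c=d^{i+1}/n$. They found $\beta(G(n,p))$ up to a factor of $1+o(1)$ when $e^c\le \log n/(3\log\log n)$. For larger $c$ they proved that a.a.s.
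$$
(1+o(1))\frac{\log (d^i)}{d^i/n+e^{-c}}\le\beta(G(n,p))\le(1+o(1))\frac{\log n}{d^i/n+e^{-c}} .
$$
The related problem of identifying codes had been studied by Frieze, Martin, Moncel, Ruszink\'o and Smyth~\cite{FMMRS}. \'Odor and Thiran~\cite{OT} analysed an adaptive variant, and made explicit the link with random binary matrices and the birthday problem. D\'{\i}az, Hartle and Moore~\cite{DHM} obtained bounds for $(1+\eps)\log n\le d\le\log^5n$.

These results concern the leading term. Far below the connectivity threshold, a normal limit law is known~\cite{MR}. For the domination number of $G(n,p)$, concentration on two values was proved in successively wider ranges by Wieland and Godbole~\cite{WG}, by Glebov, Liebenau and Szab\'o~\cite{GLS}, and by Bohman, Warnke and Zhu~\cite{BWZ}. We prove such a result for the metric dimension. As in those papers, the method is to compute moments of the number of solutions.

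\bigskip

The idea behind the statement is as follows. Let $k\ge1$ be the largest integer such that $\gamma:=d^k/n\le\frac15\log d$, and put
$$
\alpha=\begin{cases}p&\text{if }k=1,\\ 1-e^{-\gamma}&\text{if }k\ge2,\end{cases}
\qquad s=\min\{\alpha,1-\alpha\},\qquad q=s^2+(1-s)^2 .
$$
In our range, about a proportion $\alpha$ of all distances equal $k$, and almost all of the others equal $k+1$. The distances to a set of $r$ vertices therefore resemble a random binary matrix with $n$ rows and $r$ columns, and the set is resolving when the rows are distinct. The expected number of rows equal to a given vector with $\ell$ entries of the rarer kind is $\lambda_\ell=ns^\ell(1-s)^{r-\ell}$. A Poisson variable of mean $x$ is at most $1$ with probability $e^{-\phi(x)}$, where $\phi(x)=x-\log(1+x)$. So we expect about $\mu(r)$ resolving sets of size $r$, where
$$
\Phi(r)=\sum_{\ell=0}^r\binom r\ell\phi\big(ns^\ell(1-s)^{r-\ell}\big),
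\qquad
\mu(r)=\binom nr e^{-\Phi(r)} .
$$
Let $r^*$ be the least $r$ with $\mu(r)\ge n^{-1/4}$. To justify this picture we must find the probability that a given set is resolving, which is $e^{-\Theta(r\log n)}$, to within a factor of $1+o(1)$.

\begin{theorem}\label{thm:main}
There is an absolute constant $K$ with the following property. Suppose that
$$
\log^Kn\le d\le n-\sqrt n\log^Kn\qquad\text{and}\qquad d^{k+1}/n\ge\log^Kn ,
$$
and let $G\in G(n,p)$. Then a.a.s.\ $\beta(G)\in\{r^*,r^*+1\}$, and
$$
\Prob\big(\beta(G)=r^*\big)=1-e^{-\mu(r^*)}+o(1).
$$
If $\mu(r^*)$ tends to a positive finite limit, then the number of resolving sets of size $r^*$ converges in distribution to a Poisson variable with that mean.
\end{theorem}

\begin{remark}
The second hypothesis says that no power of $d$ lies strictly between $\frac15 n\log d$ and $n\log^Kn$. On a logarithmic scale, the excluded windows occupy a proportion $O(\log\log n/\log d)$ of the values of $d$. The theorem covers every constant $p\in(0,1)$, and $d=n^x$ for every fixed $x\in(0,1)$. Once $d\ge\log^{K+1}n$, it also covers every case in which~\cite{BMP} determines the leading term.
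\end{remark}

In two large ranges, $r^*$ has a simple expansion.

\begin{corollary}\label{cor:main}
Under the hypotheses of Theorem~\ref{thm:main}, the following hold a.a.s.
\begin{itemize}
\item[(i)] If $s$ is bounded away from $0$, then $\lceil\rho-\eps\rceil\le\beta(G)\le\lceil\rho+\eps\rceil$ for each fixed $\eps>0$, where
$$
\rho=\frac{2\log n-2\log\log n+\log\log(1/q)-\log4}{\log(1/q)} .
$$
\item[(ii)] If $s=o(\log^{-2}n)$, then
$$
\beta(G)=\frac{\log(ns)-\log\log(ns)+o(1)}{s}.
$$
\end{itemize}
\end{corollary}

For example, if $d=n^x$ with $1/(i+1)<x<1/i$ fixed, then a.a.s.\ $\beta(G)=(n/d^i)(\log d^i-\log\log d^i+o(1))$.

One might hope to remove the second hypothesis of Theorem~\ref{thm:main}. This is impossible: inside the windows, sets made of large stars can do better than the matrix model predicts.

\begin{theorem}\label{thm:stars}
Suppose that $d\ge\log^Kn$, that $\log d=o(\sqrt{\log n})$, and that for some integer $i$ the number $c=d^{i+1}/n$ satisfies $1.1\log d\le c\le1.4\log d$. Then a.a.s.
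$$
\beta(G(n,p))\le\Big(1-\frac{0.3}{c}\Big)\frac{n\log n}{d^i}\le\Big(1-\frac1{4c}\Big)r^* .
$$
\end{theorem}

In particular, the constant $\frac15$ in the definition of $k$ cannot be replaced by $1.1$. We do not determine the distribution of $\beta$ inside the windows or for $d<\log^Kn$, and we do not know whether it is always concentrated on two values there. We have not tried to optimize $K$.

\section{Expansion properties}

Write $L=\log n$. Let $N(v,t)$ be the set of vertices within distance $t$ of $v$, and let $N(Z,t)=\bigcup_{v\in Z}N(v,t)$. The notation $\tO(x)$ means $O(xL^C)$, where the exponent $C$ is absolute; in particular, it does not depend on $K$. Put
$$
\xi=L^{-K/10}.
$$
We take $K$ so large that each of the finitely many terms of the form $\tO(\sqrt\xi)$ below is $o(1)$. Besides the usual Chernoff bound, we use the fact that a sum $X$ of independent indicators satisfies $\Prob(X\ge x)\le e^{-x}$ for $x\ge7\,\E X$; see~\cite[Section~2.1]{JLR}.

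The first lemma is a variant of~\cite[Lemma~2.1]{BMP}. Its second part has a failure probability small enough to be ignored even when we condition on a given set being resolving.

\begin{lemma}\label{lem:exp}
Suppose that $d\ge L^K$.
\begin{itemize}
\item[(i)] A.a.s.\ every vertex $v$ satisfies $|\deg v-d|\le3\sqrt{dL}$ and, whenever $t\ge1$ and $d^t\le n/L$,
$$
|N(v,t)|=d^{t-1}\deg v+\tO(d^{t-1}+d^{2t}/n).
$$
\item[(ii)] Let $1\le h\le d/L^5$. With probability $1-O(e^{-hL^2})$, we have $|N(v,t)|=O(d^t)$ for all $v$ and all $t\le L$, and
$$
E_t(Z):=\sum_{z\in Z}|N(z,t)|-|N(Z,t)|=\tO\big(|Z|d^{t-1}+|Z|^2d^{2t}/n\big)
$$
whenever $|Z|\ge h$ and $|Z|d^t\le n/L$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The bound on the degrees follows from Chernoff's bound. Run a breadth-first search from $v$. If layer $u\ge1$ has $x=\Theta(d^u)$ vertices and the earlier layers have $O(d^{u-1})$, then the size of layer $u+1$ is binomial with mean $dx(1+O(d^{u+1}/n))$. With probability $1-O(n^{-3})$, its relative deviation from the mean is $O(\sqrt L/d)$. There are at most $L$ layers, and multiplying these estimates gives the claim.

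(ii) With probability $1-O(e^{-hL^2})$ the maximum degree $\Delta$ is at most $(1+1/L)d$, which gives the first assertion. For a set $Y$ with $|Y|p\le1$ we have
$$
E_1(Y)=2e(Y)+\sum_{v\notin Y}(\deg_Yv-1)_+ .
$$
The terms on the right are independent, so $\E e^{E_1(Y)}\le\exp(O(|Y|^2d^2/n))$. By Markov's inequality and a union bound, with probability $1-O(e^{-hL^2})$ all such sets with $|Y|\ge h$ satisfy $E_1(Y)\le2|Y|L^2+O(|Y|^2d^2/n)$. Since $|N(z,u+1)|\le\sum_{w\in N(z,u)}|N(w,1)|$, we have
$$
E_{u+1}(Z)\le(\Delta+1)E_u(Z)+E_1(N(Z,u)).
$$
Iterate this from $E_0(Z)=0$, using $h\le|N(Z,u)|=O(|Z|d^u)$.
\end{proof}

From now until Section~\ref{sec:stars}, we assume the hypotheses of Theorem~\ref{thm:main}. A.a.s.\ $G$ has diameter at most $k+1$. For $k=1$ this holds because a.a.s.\ every two vertices have a common neighbour. For $k\ge2$ it follows from~\cite[Corollary~10.12]{Bol}: if $d\gg L^3$, $d^t/n-2L\to\infty$ and $d^{t-1}/n-2L\to-\infty$, then the diameter is a.a.s.\ $t$.

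If $p>1/2$, then $k=1$, and a.a.s.\ both $G$ and its complement have diameter $2$. They then have the same resolving sets. The complement satisfies our hypotheses with the same $s$, so we may assume that $p\le1/2$. Using $\gamma\ge\max\{d/n,L^K/d\}$, we obtain
\begin{equation}\label{eq:s}
s\ge\begin{cases}\gamma/3&\text{if }\gamma\le1,\\ d^{-1/5}&\text{if }\gamma>1,\end{cases}
\qquad s\ge\frac{L^{K/2}}{3\sqrt n},\qquad \gamma e^{-\gamma}=O(Ls).
\end{equation}
If $k\ge2$, then also $p\le\gamma/d$.

By \emph{exposing} a set $Q\subseteq V$ we mean the following. Reveal all pairs meeting $N(Q,k-2)$, where $N(Q,-1)=\emptyset$. This determines $A=N(Q,k-1)$. Then reveal all pairs inside $A$. For $z\in Q$, let $W_z=N(z,k-1)\setminus N(Q,k-2)$. The pairs between $V\setminus A$ and the sets $W_z$ are still unrevealed. A vertex $x\notin A$ is at distance exactly $k$ from $z$ if it has a neighbour in $W_z$, and at a greater distance otherwise.

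\begin{lemma}\label{lem:balls}
A.a.s.\ all distinct vertices $x,y$ satisfy
$$
|N(x,k)|=(\alpha+O(s/L))n,\qquad |N(x,k)\triangle N(y,k)|\ge(1-q-O(s/L))n .
$$
\end{lemma}

\begin{proof}
Expose $\{x,y\}$. By Lemma~\ref{lem:exp}, we may assume that $|A|=O(n\gamma/d)=O(ns/L)$, and that $W_x$, $W_y$, $W_x\setminus W_y$ and $W_y\setminus W_x$ all have size $(1+\tO(d^{-1/2}))d^{k-1}$. (For $k=1$ they are singletons.) By~\eqref{eq:s}, a vertex outside $A$ has a neighbour in any given one of these sets with probability $\alpha+O(s/L)$. It therefore lies in $N(x,k)\triangle N(y,k)$ with probability at least $2\alpha(1-\alpha)-O(s/L)$. These events are independent for different vertices. Since $ns\ge\sqrt n$, Chernoff's bound and a union bound over the pairs finish the proof.
\end{proof}

\section{A Poisson model}

This section does not involve the graph. The function $\phi(x)=\int_0^xu(1+u)^{-1}du$ is superadditive. For $x\ge0$ and $0\le t\le1$ it satisfies
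\begin{equation}\label{eq:phi}
\begin{gathered}
\phi(x)=\Theta(\min\{x,x^2\}),\qquad \phi(x)\le\min\{x,x^2/2\},\\
x\phi'(x)=\frac{x^2}{1+x}\le2\phi(x),\qquad \phi(tx)\ge t^2\phi(x).
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:r}
We have $\mu(r^*+1)\to\infty$. If $|r-r^*|\le1$, then
$$
r=\Theta(L/s),\qquad\Phi(r)=\Theta(rL),\qquad n(1-s)^r=O(rL),\qquad n^2q^r=\tO(r^2).
$$
\end{lemma}

\begin{proof}
Adding a column splits each $\lambda_\ell$ into $s\lambda_\ell$ and $(1-s)\lambda_\ell$, so
\begin{equation}\label{eq:step}
q\,\Phi(r)\le\Phi(r+1)\le\Phi(r).
\end{equation}
Since $\Phi(r)\le n^2q^r/2$ and $q\le1-s$, we have $r^*\le\lceil2L/s\rceil=o(\sqrt n)$. If $r\le L/(5s)$, then $\lambda_0\ge n^{3/5}\gg rL$ and so $\mu(r)<n^{-1/4}$. Hence $r^*=\Theta(L/s)$, and $\mu(r^*+1)\ge n^{-1/4}(n-r^*)/(r^*+1)\to\infty$. The estimate for $\Phi(r)$ follows from the definition of $r^*$ and~\eqref{eq:step}, as $q\ge1/2$. Finally, \eqref{eq:phi} gives $\lambda_0=O(\Phi(r))$ and $n^2q^r=\sum_\ell\binom r\ell\lambda_\ell^2=O(\Phi(r)^2)$.
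\end{proof}

Fix $r$ with $|r-r^*|\le1$, and write $\Phi=\Phi(r)$ and $\mu=\mu(r)$. Note that $r/\sqrt n=\tO(\xi^2)$.

Let $Q$ be a set of $O(r)$ columns. Take a Poisson number, of mean $\nu$, of independent random rows in $\{0,1\}^Q$. The entries of a row are independent, and entry $z$ equals $1$ with probability $s(1+\eps_z)$. We call the parameters \emph{admissible} if
$$
|\nu-n|\le2\xi n/r\qquad\text{and}\qquad\sum_{z\in Q}\eps_z^2\le\xi .
$$
All estimates in this section are uniform over admissible parameters.

For $T\subseteq Q$ and $\sigma\in\{0,1\}^T$, let $\lambda(\sigma)$ be the expected number of rows whose restriction to $T$ is $\sigma$, and let $|\sigma|$ be the number of ones in $\sigma$. Let $\cD_T$ be the event that the restrictions of the rows to $T$ are distinct. For a fixed $T$, the numbers of rows of the different types are independent Poisson variables. Hence
\begin{equation}\label{eq:exact}
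\Prob(\cD_T)=e^{-\Phi_T},\qquad\text{where }\ \Phi_T=\sum_{\sigma\in\{0,1\}^T}\phi(\lambda(\sigma)).
\end{equation}
Given $\cD_T$, the types $\sigma$ are present independently, with probabilities $\lambda(\sigma)/(1+\lambda(\sigma))$. (Poissonization is a classical device for birthday problems; see~\cite{Hol}.)

\begin{lemma}\label{lem:perturb}
There is $\theta=\theta(n,s,r)=\tO(1)$ such that every $r$-set $R\subseteq Q$ satisfies
$$
\Phi_R=\Phi+\theta\sum_{z\in R}\eps_z+o(1).
$$
Moreover, $\lambda(\sigma)=(1+o(1))\lambda_{|\sigma|}$ for all $\sigma\in\{0,1\}^R$ with $|\sigma|\le L^2$.
\end{lemma}

\begin{proof}
A row has $O(L)$ ones on average, so the types with $|\sigma|\ge L^2$ contribute $o(1)$ to both $\Phi_R$ and $\Phi$. For $|\sigma|\le L^2$ write $\lambda(\sigma)=\lambda_{|\sigma|}e^{u_\sigma}$. With $s'=s/(1-s)$ we have
$$
u_\sigma=\log\frac\nu n+\sum_{z:\,\sigma_z=1}\log(1+\eps_z)+\sum_{z:\,\sigma_z=0}\log(1-s'\eps_z)=\tO(\sqrt\xi),
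$$
which proves the second assertion. Now average over the types with $|\sigma|=\ell\le L^2$. The mean of $u_\sigma$ is
$$
\Big(\frac\ell r-s'\Big(1-\frac\ell r\Big)\Big)\sum_{z\in R}\eps_z+\tO(\xi/r),
$$
and the coefficient of the sum is $\tO(1/r)$. By the Cauchy--Schwarz inequality, the mean of $u_\sigma^2$ is $\tO(\xi/r)$. For $|u|\le1$ we have $\phi(xe^u)=\phi(x)+ux\phi'(x)+O(u^2\phi(x))$. Sum this over $\sigma$, using $x\phi'(x)\le2\phi(x)$ and $\Phi=\tO(r)$.
\end{proof}

The next two lemmas bound correlations, first for sets that differ substantially and then for sets that nearly coincide. We use Harris's inequality~\cite{Har}, which says that decreasing events determined by independent random variables are positively correlated. Below, $m$ is a fixed integer, on which implied multiplicative constants may depend.

\begin{lemma}\label{lem:far}
Let $R,R_1,\dots,R_m\subseteq Q$ be $r$-sets with $|R\setminus R_t|\ge r/\sqrt L$ for all $t$, and let $\cA=\bigcap_t\cD_{R_t}$. Then
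$$
\Prob(\cA\cap\cD_R)\le\Prob(\cA)\exp\Big(-\Phi_R+o\Big(1+\sum_t|R\cap R_t|\Big)\Big).
$$
\end{lemma}

\begin{proof}
For $\omega\in\{0,1\}^Q$ put $\varrho_T(\omega)=\min\{1,\lambda(\omega|_T)\}$. We first show that
\begin{equation}\label{eq:corr}
\log\frac{\Prob(\cA\mid\cD_R)}{\Prob(\cA)}\le\sum_{t=1}^m\sum_\omega\lambda(\omega)\big(\varrho_R(\omega)\varrho_{R_t}(\omega)+\varrho_{R\cup R_t}(\omega)\big).
\end{equation}
Say that two rows \emph{conflict} if they agree on some $R_t$. For $\sigma\in\{0,1\}^R$, let $\Omega_\sigma=\{\omega:\omega|_R=\sigma\}$, and let $\cC_\sigma$ be the event that at most one row lies in $\Omega_\sigma$. These events are independent, and their intersection is $\cD_R$. We impose them one at a time.

Let $\cC$ be the intersection of those imposed before $\cC_\sigma$. Let $\cB$ be the event that $\cC$ holds and no two rows outside $\Omega_\sigma$ conflict. Then
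$$
\frac{\Prob(\cA\mid\cC\cap\cC_\sigma)}{\Prob(\cA\mid\cC)}=\frac{\Prob(\cA\mid\cB\cap\cC_\sigma)}{\Prob(\cA\mid\cB)} .
$$
Let $g$ be the sum of $\lambda(\omega)$ over those $\omega\in\Omega_\sigma$ that conflict with a row outside $\Omega_\sigma$, and let $\bar g=\E[g\mid\cB]$. Since $\cB$ is decreasing, Harris's inequality gives
$$
\bar g\le\sum_t\sum_{\omega\in\Omega_\sigma}\lambda(\omega)\varrho_{R_t}(\omega).
$$
By Harris's inequality, \eqref{eq:phi} and~\eqref{eq:exact}, the probability that no two rows inside $\Omega_\sigma$ conflict is at least $e^{-I}$, where $I=\sum_t\sum_{\omega\in\Omega_\sigma}\lambda(\omega)\varrho_{R\cup R_t}(\omega)$. Therefore
$$
\Prob(\cA\mid\cB)\ge\E[e^{-g}\mid\cB]\,e^{-I}\ge e^{-\bar g-I},
\qquad
\Prob(\cA\mid\cB\cap\cC_\sigma)=1-\frac{\bar g}{1+\lambda(\sigma)} .
$$
The ratio above is thus at most $\exp(\bar g\min\{1,\lambda(\sigma)\}+I)$. Multiplying over $\sigma$ proves~\eqref{eq:corr}.

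To estimate the right side of~\eqref{eq:corr}, put $\psi(u)=s^{1+u}+(1-s)^{1+u}$. We claim that there are $\tau\in(0,1]$ and $M=\tO(r)$ with
$$
n^{1+u}\psi(u)^r\le M\qquad\text{for }u\in\{\tau,2\tau\}.
$$
If $s\ge1/L$, take $\tau=1$. The left side is then at most $\lambda_0^{u-1}n^2q^r=\tO(1)$, by Lemma~\ref{lem:r}. If $s<1/L$, define $\tau$ by $s^\tau=1/L$. The left side is then $\lambda_0^{1+u}\exp(O(rs^{1+u}))=O(\lambda_0^{1+u})=\tO(r)$, because $\lambda_0=O(L^2/s)$. This proves the claim.

Now use $\varrho_T(\omega)\le\lambda(\omega|_T)^\tau$. The resulting sums factorize over the columns. Replacing $\eps_z$ by $0$ changes the factor of column $z$ by $1+O(s|\eps_z|)$, so it changes each sum by a factor of $1+o(1)$. With $j=|R\setminus R_t|$, the $t$-th term of~\eqref{eq:corr} is therefore at most
$$
(1+o(1))\big(n^{1+2\tau}\psi(2\tau)^{r-j}\psi(\tau)^{2j}+n^{1+\tau}\psi(\tau)^{r+j}\big)=O\big(M(M/n)^{j/r}\big).
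$$
If $r-j\le r/L$, this is $O(M^2/n)=o(1)$. Otherwise, since $M\le\sqrt n$ and $j\ge r/\sqrt L$, it is $O(Me^{-\sqrt L/2})=o(r/L)=o(r-j)$.
\end{proof}

\begin{lemma}\label{lem:near}
If $R,R'\subseteq Q$ are $r$-sets and $1\le j=|R\setminus R'|\le r/\sqrt L$, then
$$
\Prob(\cD_R\cap\cD_{R'})\le n^{-3j}e^{-(\Phi_R+\Phi_{R'})/2}.
$$
\end{lemma}

\begin{proof}
For $T\subseteq R$, let $f_T$ be the conditional probability of $\cD_R$ given the restrictions of the rows to $T$. The events $\cD_R$ and $\cD_{R'}$ are conditionally independent given the restrictions to $R\cap R'$. By the Cauchy--Schwarz inequality and symmetry, it suffices to prove that $\E f_{R\cap R'}^2\le n^{-3j}\Prob(\cD_R)$.

Enlarging $T$ can only increase $\E f_T^2$. So let $T\supseteq R\cap R'$ omit exactly $h=\min\{j,\lfloor1/s\rfloor\}$ columns of $R$. We have $\E f_T^2=\Prob(\cD_R)\,\E[f_T\mid\cD_R]$ and $j=O(h\sqrt L)$. It is therefore enough to show that
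\begin{equation}\label{eq:near}
\E[f_T\mid\cD_R]\le e^{-\Omega(hL^2)}.
\end{equation}

Let $N_\kappa$ be the number of rows whose restriction to $T$ is $\kappa$. Two random rows agree on $R\setminus T$ with probability $\Omega(1)$. Pairing off the rows with the same restriction to $T$ gives
$$
f_T\le\exp\Big(-a\sum_\kappa(N_\kappa-1)_+\Big)
$$
for a constant $a>0$. Given $\cD_R$, the variables $N_\kappa$ are independent.

Call $\kappa$ \emph{light} if $|\kappa|<L^2$ and $\lambda_{|\kappa|}\le1/s$. For such a $\kappa$, let $I$ and $Y$ be the numbers of rows that extend $\kappa$ with no ones, and with exactly one $1$, in $R\setminus T$. Given $\cD_R$, the variable $I$ is an indicator and $Y$ is an independent sum of independent indicators. By Lemma~\ref{lem:perturb}, their conditional means are $\E I=\Theta(\min\{1,\lambda_{|\kappa|}\})$ and $\E Y=\Theta(hs\lambda_{|\kappa|})$. We have
$$
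\E e^{-a(I+Y-1)_+}\le e^{-\Omega(\E I\cdot\E Y)}=e^{-\Omega(hs\,\phi(\lambda_{|\kappa|}))}.
$$
Indeed, if $\E Y$ exceeds a large constant, use $\E e^{-aY}\le\exp(-(1-e^{-a})\E Y)$. Otherwise use $\Prob(I=1,\,Y\ge1)=\Omega(\E I\cdot\E Y)$. Since $s\Phi=\Theta(L^2)$, inequality~\eqref{eq:near} will follow if the sum of $\phi(\lambda_{|\kappa|})$ over the light $\kappa$ is $\Omega(\Phi)$.

By~\eqref{eq:phi} and~\eqref{eq:step}, the sum over all $\kappa$ is at least $(1-s)^{2h}\Phi(r-h)\ge\Phi/16$. The terms with $|\kappa|\ge L^2$ contribute $o(1)$. Suppose that $\lambda_\ell>1/s$. Then $\ell\le2$, as otherwise $\Phi\ge\binom r3\phi(1)\gg rL$. Also $\lambda_{\ell+1}\ge s\lambda_\ell>1$, so
$$
\Phi\ge\binom r{\ell+1}\phi(\lambda_{\ell+1})=\Omega(rs)\binom r\ell\phi(\lambda_\ell).
$$
Hence these values of $\ell$ contribute only $O(\Phi/L)$, and the proof is complete.
\end{proof}

\section{Upper and lower bounds}

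We now return to the graph, with $r$ still fixed as above. Put $\eta=(r\gamma)^2/d$. Since $r\gamma\ge r\alpha\ge1$, we have $r\gamma/d\le\eta$ and
\begin{equation}\label{eq:eta}
r/d\le r\eta\le r^2\alpha\eta=\tO(\xi^2).
\end{equation}
To see the last estimate, use~\eqref{eq:s}: the quantity $r^2\alpha\eta$ is $\tO(1/(\gamma d))$ if $\gamma\le1$, and $\tO(d^{-1/5})$ if $\gamma>1$.

For $k\ge2$, call a vertex \emph{regular} if it satisfies the estimates of Lemma~\ref{lem:exp}(i) with $t=k-1$. For $k=1$, call every vertex regular. The \emph{$R$-vector} of a vertex $x$ is $(\min\{\dist(x,z),k+1\})_{z\in R}$. Let $\cE_R$ be the event that every vertex of $R$ is regular and the $R$-vectors of all the vertices are distinct. Let $X$ be the number of $r$-sets $R$ for which $\cE_R$ holds. A.a.s.\ $X$ is exactly the number of resolving sets of size $r$.

Let $Q\subseteq V$ with $r\le|Q|=O(r)$, and expose $Q$. Let $U$ be the set of vertices that lie in at least two of the sets $W_z$, and let $P_z=W_z\setminus U$. Call a vertex \emph{exceptional} if it lies in $A$ or has a neighbour in $U$, and \emph{clean} otherwise. The \emph{row} of a clean vertex records, for each $z\in Q$, whether it has a neighbour in $P_z$. This row determines its $Q$-vector.

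Given the exposure and the set of clean vertices, all entries of all these rows are independent, and entry $z$ equals $1$ with probability $\alpha_z=1-(1-p)^{|P_z|}$. After exchanging $0$ and $1$ if $\alpha>1/2$, the rows are distributed as in the previous section, with $\eps_z=\pm(\alpha_z-\alpha)/s$.

By Lemma~\ref{lem:exp}(ii) with $h=r$, with probability $1-O(e^{-rL^2})$ we have
\begin{equation}\label{eq:overlap}
|A|=O(\eta n),\qquad p|U|+p\sum_{z\in Q}\big(|N(z,k-1)|-|P_z|\big)=\tO(\eta).
\end{equation}
Indeed, $|U|\le E_{k-1}(Q)$, and the sum is at most $\sum_z|N(z,k-2)|+2E_{k-1}(Q)$. Call the exposure \emph{good} if~\eqref{eq:overlap} holds and every vertex of $Q$ is regular. Put $\delta_z=\deg z/d-1$ and $D=\lfloor\xi n/r\rfloor$, and note that $D\gg\sqrt n\ge rL^2$.

\begin{lemma}\label{lem:good}
Suppose that the exposure is good and $|\nu-n|\le2D$. Then the parameters are admissible, and every $r$-set $R\subseteq Q$ satisfies
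$$
\Phi_R=\Phi+\theta'\sum_{z\in R}\delta_z+o(1),
$$
where $\theta'=\tO(1)$ is deterministic and $\theta'=0$ for $k=1$. With conditional probability $1-O(e^{-rL^2})$, at least $n-D$ vertices are clean.
\end{lemma}

\begin{proof}
If $k=1$, then all $\eps_z$ vanish. If $k\ge2$, put $\gamma_z=-|P_z|\log(1-p)$, so that $\alpha_z=1-e^{-\gamma_z}$. Regularity, \eqref{eq:overlap} and $p\le\gamma/d$ give
$$
\sum_{z\in Q}|\gamma_z-\gamma(1+\delta_z)|=\tO(\eta),\qquad\sum_{z\in Q}\delta_z^2=\tO(r/d).
$$
By Taylor's theorem, \eqref{eq:s}, \eqref{eq:eta} and $1/s\le r$, it follows that
$$
\sum_{z\in Q}\Big|\frac{\alpha_z-\alpha}s-\frac{\gamma e^{-\gamma}}s\,\delta_z\Big|=\tO(r\eta+r/d)=\tO(\xi^2).
$$
So the parameters are admissible, and Lemma~\ref{lem:perturb} gives the formula for $\Phi_R$.

For the last assertion, note that $|A|=o(D)$. The number of vertices outside $A$ with a neighbour in $U$ is binomial with mean $\tO(\eta n)=o(D)$, so it exceeds $D/2$ with probability at most $e^{-D/2}$.
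\end{proof}

The fluctuations of the degrees are harmless on average. For deterministic coefficients $\theta_z=\tO(1)$ we have
\begin{equation}\label{eq:mgf}
\E\exp\Big(\sum_{z\in Q}\theta_z\delta_z\Big)=\exp(\tO(r/d))=1+o(1).
\end{equation}
This holds because the exponent has mean $\tO(r/n)$ and is an affine function of $O(rn)$ independent edge indicators, with coefficients $\tO(1/d)$.

\begin{lemma}\label{lem:exceptional}
Let $Q$ be the union of fixed disjoint $r$-sets $R_1,\dots,R_m$. A.a.s., for each $t$, no exceptional vertex has the same $R_t$-vector as another vertex.
\end{lemma}

\begin{proof}
It suffices to treat $t=1$. By symmetry we may choose the sets at random. Fix a graph that satisfies Lemma~\ref{lem:balls} and Lemma~\ref{lem:exp}(ii) with $h=1$. Sample the $mr$ members of $Q$ independently and uniformly; a.a.s.\ they are distinct.

An exceptional vertex $x$ has a \emph{witness}: either one sample in $N(x,k-1)$, or two samples in $N(w,k-1)$ for some neighbour $w$ of $x$. The expected number of witnesses for a given $x$ is
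$$
O\big(rd^{k-1}/n+d(rd^{k-1}/n)^2\big)=O(\eta).
$$
Condition on the positions of at most three samples. By Lemma~\ref{lem:balls}, the remaining samples in $R_1$ avoid a given set $N(x,k)$ with probability $O((1-s)^r)$. They avoid a given set $N(x,k)\triangle N(y,k)$, with $x\ne y$, with probability $O(q^r)$.

If $\alpha>1/2$, the expected number of offending pairs $(x,y)$ is therefore $O(\eta n^2q^r)=\tO(r^2\alpha\eta)=o(1)$, by Lemma~\ref{lem:r} and~\eqref{eq:eta}.

Now let $\alpha\le1/2$, so that $r\alpha=O(L)$. The expected number of exceptional $x$ with $R_1\cap N(x,k)=\emptyset$ is $O(\eta n(1-s)^r)=\tO(r\eta)=o(1)$. For the other offending pairs, choose $x$, a witness, and a sample $z\in R_1\cap N(x,k)$, which may belong to the witness. The expected number of such choices is $O(n\eta(1+r\alpha))$. The vertex $y$ must lie in $N(z,k)$, which leaves $O(\alpha n)$ possibilities. The expected number of these pairs is thus $\tO(\alpha\eta n^2q^r)=o(1)$.
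\end{proof}

\begin{proposition}\label{prop:prob}
Let $R_1,\dots,R_m$ be disjoint $r$-sets, let $\cE=\bigcap_t\cE_{R_t}$, and let $R$ be another $r$-set.
\begin{itemize}
\item[(i)] $\Prob(\cE)=(1+o(1))e^{-m\Phi}$.
\item[(ii)] If $|R\setminus R_t|\ge r/\sqrt L$ for all $t$, and $\ell=|R\cap\bigcup_tR_t|$, then
$$\Prob(\cE\cap\cE_R)=O(2^\ell e^{-(m+1)\Phi}).$$
\item[(iii)] If $1\le j=|R\setminus R_t|<r/\sqrt L$ for some $t$, then
$$\Prob(\cE\cap\cE_R)=O(2^jn^{-3j}e^{-m\Phi}).$$
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Upper bounds.} Let $Q$ be the union of the sets involved. All the claimed bounds are at least $e^{-O(rL)}$, so we may discard events of probability $O(e^{-rL^2})$. We may therefore assume that the exposure of $Q$ is good and that at least $n-D$ vertices are clean.

The event in question implies that the rows of the clean vertices are distinct on each of the sets involved. The probability of this is non-increasing in the number of rows. A Poisson variable of mean $n-2D$ is at most $n-D$ with probability $1-o(1)$. So the conditional probability of our event is at most $1+o(1)$ times the corresponding probability in the Poisson model with $\nu=n-2D$.

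For (i) and (ii), bound that probability by adding the sets one at a time with Lemma~\ref{lem:far}, taking $R$ last. For (iii), apply Lemma~\ref{lem:near} to $R$ and $R_t$. Then add the other sets with Lemma~\ref{lem:far}; each of them meets $R$ in at most $j$ vertices. In every case, Lemma~\ref{lem:good} turns the result into the claimed bound multiplied by $\exp(\sum_z\theta_z\delta_z)$, with deterministic $\theta_z=\tO(1)$. Take expectations and use~\eqref{eq:mgf}.

\smallskip
\emph{Lower bound in} (i). Expose $Q=\bigcup_tR_t$. Then reveal which vertices are exceptional, together with their edges to the sets $W_z$. This determines the $Q$-vectors of all exceptional vertices. The rows of the $n'$ clean vertices keep the distribution described above.

Let $O_t\subseteq\{0,1\}^{R_t}$ be the set of types that would give a clean vertex the same $R_t$-vector as an exceptional vertex. Let $\pi_t$ be the probability that the restriction of a random row to $R_t$ lies in $O_t$. Lemma~\ref{lem:exceptional} implies that $\E(1-\pi_t)^{n'}\to1$. As $n'\ge n/2$ a.a.s., it follows that $n\pi_t\to0$ in probability. By~\eqref{eq:mgf} with both signs, $\theta'\sum_{z\in R_t}\delta_z\to0$ in probability as well. So a.a.s.\ the revealed information has the following properties:
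\begin{itemize}
\item the exposure is good;
\item for each $t$, the exceptional vertices have distinct $R_t$-vectors;
\item for each $t$, $n\pi_t=o(1)$ and $\Phi_{R_t}=\Phi+o(1)$, where $\nu=n+D$.
\end{itemize}
Fix such an outcome. Now $\cE_{R_t}$ holds exactly when the restrictions of the clean rows to $R_t$ are distinct and avoid $O_t$. These events depend on disjoint sets of columns, so they are conditionally independent.

In the Poisson model with $\nu=n+D$, the corresponding event has probability
$$
e^{-\Phi_{R_t}}\prod_{\sigma\in O_t}(1+\lambda(\sigma))^{-1}=(1+o(1))e^{-\Phi}.
$$
Given this event, the number of rows is a sum of independent indicators. By~\eqref{eq:phi}, its mean is
$$
\sum_{\sigma\notin O_t}\frac{\lambda(\sigma)}{1+\lambda(\sigma)}\ge\nu-2\Phi_{R_t}-\nu\pi_t\ge n+D/2,
$$
and its variance is at most $\nu$. By Chebyshev's inequality it is at least $n\ge n'$ with probability $1-o(1)$. Monotonicity in the number of rows now shows that $\cE_{R_t}$ has conditional probability at least $(1-o(1))e^{-\Phi}$, as required.
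\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X_m$ be the number of ordered $m$-tuples of pairwise disjoint sets counted by $X$. Let $Y_m$ be the number of ways to choose such a tuple together with a further set $R$ counted by $X$ that meets their union but equals none of them. Since $r^2=o(n)$, almost all $m$-tuples of $r$-sets are pairwise disjoint, and Proposition~\ref{prop:prob}(i) gives
$$
\E X_m=(1+o(1))\mu^m .
$$
For a given tuple, the proportion of $r$-sets that meet its union in $\ell$ vertices is at most $(mr^2/n)^\ell$. At most $m(rn)^j$ sets $R$ satisfy $|R\setminus R_t|=j$ for some $t$. By parts (ii) and (iii) of the proposition,
$$
\E Y_m=O\Big(\mu^{m+1}\sum_{\ell\ge1}(2mr^2/n)^\ell+\mu^m\sum_{j\ge1}(2r/n^2)^j\Big)=o(\mu^{m+1}+\mu^m).
$$

We claim that $\Prob(X=0)=e^{-\mu}+o(1)$. Passing to a subsequence, we may assume that $\mu$ has a limit $\mu_0\in[0,\infty]$. If $\mu_0=0$, use Markov's inequality. If $\mu_0=\infty$, then $\E X^2=\E X+\E X_2+\E Y_1=(1+o(1))\mu^2$, and Chebyshev's inequality applies.

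Suppose that $0<\mu_0<\infty$. Let $\cB$ be the event that two distinct sets counted by $X$ intersect. Then $\Prob(\cB)\le\E Y_1=o(1)$. The $m$-th falling factorial of $X\mathbf 1_{\cB^c}$ is $X_m\mathbf 1_{\cB^c}$. Moreover, $X_m\mathbf 1_{\cB}\le Y_m+Y_{m+1}$. Indeed, given a disjoint $m$-tuple and two intersecting sets, either one of the two meets the union of the tuple without being a member of it, or both are disjoint from that union. So the factorial moments of $X\mathbf 1_{\cB^c}$ converge to $\mu_0^m$. Hence $X$ converges in distribution to a Poisson variable of mean $\mu_0$. This proves the claim, and also the last assertion of the theorem.

We have shown that $\Prob(\beta(G)\le r)=1-e^{-\mu(r)}+o(1)$ whenever $|r-r^*|\le1$. Since $\mu(r^*-1)\to0$ and $\mu(r^*+1)\to\infty$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Let $|r-r^*|\le1$.

(i) Here $n^2q^r=\tO(1)$, so $\lambda_0^2\le n^2q^r(1-s^2)^r=o(1)$. Hence $\Phi(r)=(1+o(1))n^2q^r/2$, and $r=(2+o(1))L/\log(1/q)$. Since $\log\binom nr=(1+o(1))rL$, we obtain
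$$
\Phi(r)\Big/\log\binom nr=(1+o(1))q^{r-\rho}.
$$
So $\mu(r)\to0$ if $r\le\rho-\eps$, and $\mu(r)\to\infty$ if $r\ge\rho+\eps$. Now apply Theorem~\ref{thm:main}.

(ii) As $q\to1$, the definition of $r^*$ and~\eqref{eq:step} give $\Phi(r)=(1+o(1))r\log(ns)$. In particular $\lambda_1=O(L)$. The term $\ell=0$ of $\Phi(r)$ is at most $\lambda_1/s=O(r)$. The terms with $\ell\ge2$ add up to $O(r^2s^2\lambda_1^2)=o(rL)$. Hence $\phi(\lambda_1)=(1+o(1))\log(ns)$, and so
$$
nse^{-rs}=(1+o(1))\lambda_1=(1+o(1))\log(ns).
$$
Solving for $r$ gives the result.
\end{proof}

\section{Upper bound inside the windows}\label{sec:stars}

Suppose that $R$ contains a vertex $z$ and most of its neighbours. Consider the vertices that are not within distance $i$ of any of these neighbours. Their distance to $z$ is decided by the few neighbours that were left out. If the right number is left out, then $z$ splits these vertices into two halves, whereas a typical vertex separates only a tiny proportion from the rest.

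\begin{proof}[Proof of Theorem~\ref{thm:stars}]
Colour each vertex red with probability $f=(\log2)/c$, independently of everything else. Let $B_z$ consist of $z$ and its non-red neighbours. A.a.s.\ $|B_z|\le(1-f+1/L)d$ for every $z$.

Fix distinct vertices $x,y$, and reveal all pairs meeting $N(\{x,y\},i-1)$. Let $P_x$ be the set of vertices at distance exactly $i$ from $x$ and more than $i$ from $y$, and define $P_y$ symmetrically. Let $U$ be the set of vertices at distance exactly $i$ from both. By Lemma~\ref{lem:exp} and Chernoff's bound, a.a.s.\ the following hold for all pairs $x,y$:
\begin{itemize}
\item $p|P_x|$ and $p|P_y|$ are $c+o(1)$, and $p|U|=o(1)$;
\item each of $P_x$ and $P_y$ contains $(\log2+o(1))/p$ red vertices;
\item $|N(x,i-1)\cap N(y,i-1)|=\tO(n/d^3)=o(e^{-2c}n)$.
\end{itemize}

Say that $z$ \emph{fails} if no vertex of $B_z$ distinguishes $x$ and $y$. A failing $z$ is equidistant from $x$ and $y$. So it lies in $N(x,i-1)\cap N(y,i-1)$, or in $U$, or outside $N(\{x,y\},i)$. In the last two cases, $z$ must have no non-red neighbour in $P_x\cup P_y$, which has probability $(4+o(1))e^{-2c}$. In the last case, $z$ must in addition have a neighbour in $U$, or have red neighbours in both or neither of $P_x$ and $P_y$. This is independent of the previous requirement and has probability $1/2+o(1)$.

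For different $z$, these requirements involve disjoint sets of unrevealed pairs. Since $|U|=o(n)$ and $e^{-2c}n\ge\sqrt n$, Chernoff's bound shows that a.a.s., for every pair $x,y$, at most $2.1e^{-2c}n$ vertices fail.

Fix such a coloured graph. Choose $h=\lceil2L/(2c-\log2.1)\rceil$ vertices $z$ independently and uniformly. The expected number of pairs for which they all fail is at most $\binom n2(2.1e^{-2c})^h<1$. So some union of $h$ sets $B_z$ is resolving. As $c^2=o(L)$, its size is at most
$$
h\Big(1-f+\frac1L\Big)d=\frac{dL}c\Big(1-\frac{\log2-\frac12\log2.1+o(1)}c\Big)\le\Big(1-\frac{0.3}c\Big)\frac{nL}{d^i}.
$$

It remains to compare this with $r^*$. Here $k=i$ and $s=(1+o(1/c))d^i/n$, and $s$ satisfies the lower bound $s\ge L^{K/2}/(3\sqrt n)$ from~\eqref{eq:s}. Lemma~\ref{lem:r} and the computation for Corollary~\ref{cor:main}(ii) use no other lower bound on $s$. They give
$$
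r^*=\frac{L-O(\log d)}s=(1+o(1/c))\frac{nL}{d^i},
$$
which completes the proof.
\end{proof}

\end{document}
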